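\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumitem}

\title[Long systolic pants decompositions by switching]{Long systolic pants decompositions\\ by switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\sys}{\mathrm{sys}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract} We give a short proof of Petri's theorem that the systoles of a closed hyperbolic surface can form a pants decomposition while having length logarithmic in the genus. The proof removes unwanted geodesics by regluing two pants curves at a time. It works in every large genus, and it raises Petri's constant $4/7$ to $2/3$ for every twist and to $1-o(1)$ for a suitable twist.
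\end{abstract}

\maketitle

\section{Introduction}

The systoles of a closed hyperbolic surface $X$ are its shortest closed geodesics. Their length $\sys(X)$ is at most $2\log(4g-2)$, where $g$ is the genus of $X$ \cite[Lemma 5.2.1]{Bus2}.

Logarithmic growth does occur. The arithmetic surfaces of Buser and Sarnak \cite{BS} and of Katz, Schaps and Vishne \cite{KSV} satisfy $\sys(X)\geq \frac43\log g-O(1)$, and a combinatorial construction of Petri and Walker \cite{PW} reaches $(1-o(1))\log g$. Explicit bounds in every large genus are due to Liu and Petri \cite{LP}, Katz and Sabourau \cite{KS} and recently Cai \cite{Cai}, who obtains $\log g-12\log\log g$ with the Lov\'asz local lemma.

One may require in addition that the systoles form a pants decomposition. Buser \cite{Bus1} achieved this with systoles of length of order $\sqrt{\log g}$. Petri \cite{Pet} showed that every large number is the systole length of such a surface with
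\[\sys(X)\geq \frac47\log g-K,\]
where $K$ is an absolute constant. He estimates simple arcs in a pair of pants and simple curves in a tree of pants, obtains a first example from a graph of large girth, and then bounds the diameter of an example of least genus. We know of no other proof. Cai also builds his surfaces from pairs of pants, but his pants curves have length $4\log(2g-2)$ and are not systoles.

The purpose of this note is to give a simpler proof. Theorem \ref{thm_main} provides, in every large genus and for every choice of constant twist, a surface whose systoles are exactly the curves of a pants decomposition and for which
\[\sys(X)\geq \frac23\,(\log g-\log\log g)-K.\]
Petri's theorem, in its precise form, is Corollary \ref{cor_petri}. The last section is not needed for this. It shows that a good choice of twist improves the bound to $\log g-2\log\log g-K$.

We fix the genus at the outset and glue $2g-2$ identical pairs of pants together. A \emph{switch} cuts the surface along two pants curves and reglues them crosswise. The proof rests on two observations:
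\begin{itemize}[leftmargin=0.2in]
\item[1.] if the two curves are far apart, then any short geodesic created by the switch contains an arc that closes up to a short loop on the old surface, and this loop crosses the pants curves fewer times;
\item[2.] if the area is large, then every pants curve is far from some other one.
\end{itemize}
Short geodesics can therefore be removed one after the other, starting with those that have the fewest crossings. No classification of arcs, trees of pants or graphs of large girth are needed.

Several ingredients come from earlier work. The building blocks, the surgery at two distant places and the use of area to find these places are in \cite{Pet}, which follows Erd\H{o}s and Sachs \cite{ES}. So is the idea of closing up an arc of half the critical length; see also the cut-and-paste constructions in \cite{AM}. Switching is a standard way to destroy short cycles in graphs, see \cite{MWW}, or \cite[Lemma 53]{DM} for a recent version that treats the shortest cycles first. The point of this note is that the graph argument carries over to surfaces if short geodesics are ordered by their number of crossings rather than by their length.

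\section{Background}

We use the following standard facts about closed hyperbolic surfaces, for which \cite{Bus2} is a general reference. Closed geodesics need not be simple or primitive, and there are finitely many below any given length. A non-contractible loop is freely homotopic to a closed geodesic, which is no longer than the loop and crosses any given simple closed geodesic no more often. Systoles are simple, and a simple closed geodesic that crosses no curve of a geodesic pants decomposition belongs to that decomposition. Finally, if $\alpha$ is a closed geodesic of length $a$, then Fermi coordinates give
\begin{equation}\label{eq_area}
\mathrm{area}\{x : \dist(x,\alpha)\leq r\}\leq 2a\sinh r< ae^r.
\end{equation}

Fix $a>0$, a twist $\tau\in\RR$ and an integer $g\geq 2$. Let $P_a$ be the oriented hyperbolic pair of pants with three geodesic boundary components of length $a$. It is the double of a right-angled hexagon $H$ along three alternate sides, the \emph{seams}. We call the other three sides, of length $a/2$, the \emph{cuff sides}. Parametrize each boundary component of $P_a$ by arc length $t\in\RR/a\ZZ$, following the boundary orientation and starting at the end of a seam.

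Take $2g-2$ copies of $P_a$, divide their boundary components into pairs, and identify the two members of each pair by $t\sim\tau-t$. We call the result a \emph{gluing}. There are finitely many gluings. Each is a closed oriented hyperbolic surface, possibly disconnected, with area $4\pi(g-1)$ and $3g-3$ \emph{pants curves}. Distances between different components are infinite.

A gluing has a trivalent dual graph. It maps onto this graph by collapsing each pants curve to the midpoint of its edge and each copy of $P_a$ to the three half-edges at its vertex. A loop that crosses no pants curve has null-homotopic image.

\section{Pairs of pants}\label{sec_pants}

The hexagon $H$ has three axes of symmetry. Each is the common perpendicular of a seam and the opposite cuff side. Define $h=h(a)$ to be twice the length of an axis. An axis cuts $H$ into two right-angled pentagons, so by \cite[Theorem 2.3.4]{Bus2}
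\[\sinh(h/2)=\frac{\cosh(a/2)}{\sinh(a/4)}=2\sinh(a/4)+\frac{1}{\sinh(a/4)}.\]
In particular,
\begin{equation}\label{eq_h}
h>a/2\quad\text{for all }a,\qquad\text{and}\qquad h-a/2\to\log 4\quad\text{as }a\to\infty.
\end{equation}

The next lemma is all that the proof uses about $P_a$. Its first part is well known, see for instance \cite[Section 3.2]{Cai}.

\begin{lem}\label{lem_pants}\leavevmode
\begin{itemize}[leftmargin=0.3in]
\item[(a)] A geodesic arc in $P_a$ that has both ends on one boundary component $\alpha$, and is not contained in $\alpha$, has length at least $h$.
\item[(b)] $\diam(P_a)\leq h$.
\end{itemize}
\end{lem}

\begin{proof} (a) The complement of the seam disjoint from $\alpha$ deformation retracts onto $\alpha$. Geodesic arcs are unique in their homotopy classes relative to their ends, so our arc must meet this seam. After folding $P_a$ onto $H$, it runs from a cuff side to the opposite seam and back. Each of these two trips has length at least $h/2$.

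(b) The center of $H$ divides each axis into a segment of length $u$ that ends on a seam and a segment of length $v$ that ends on a cuff side, where $u+v=h/2$. In $P_a$, the six segments of the first kind form a graph $\Theta$ with two vertices, joined by three edges of length $2u$. Any two points of $\Theta$ lie on a cycle of length $4u$, so they are at most $2u$ apart.

The axes cut $H$ into six convex quadrilaterals. In each of them, one side lies in $\Theta$. It is joined to the opposite side by a side of length $v$ and by half a seam. The latter is a common perpendicular, so its length is at most $v$. Thus all four vertices are within distance $v$ of the side in $\Theta$, and by convexity so is the whole quadrilateral. Hence $\diam(P_a)\leq v+2u+v=h$.
\end{proof}

\section{Switches}

For a closed geodesic $\gamma$ on a gluing, let $c(\gamma)$ be the number of times it crosses the pants curves transversally. Call $\gamma$ \emph{bad} if
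\[c(\gamma)\geq 1\quad\text{and}\quad\ell(\gamma)<2h.\]
We are looking for a connected gluing without bad geodesics.

Let $\alpha$ and $\beta$ be distinct pants curves of a gluing $X$, coming from the pairs of boundary components $\{\alpha_1,\alpha_2\}$ and $\{\beta_1,\beta_2\}$. To \emph{switch} $\alpha$ and $\beta$ is to replace these pairs by $\{\alpha_1,\beta_1\}$ and $\{\alpha_2,\beta_2\}$. This produces a gluing $X'$ with two \emph{new} pants curves. Cutting $X'$ along the new curves gives the same surface as cutting $X$ along $\alpha$ and $\beta$.

\begin{lem}\label{lem_switch} Suppose that $\dist_X(\alpha,\beta)\geq 2h$. If a bad geodesic $\gamma'$ on $X'$ crosses a new curve, then $X$ has a bad geodesic $\gamma$ with $c(\gamma)<c(\gamma')$.
\end{lem}

\begin{proof} The new curves cut $\gamma'$ into arcs, which we view on $X$. These arcs are too short to join $\alpha$ to $\beta$, so each has both ends on $\alpha$ or both ends on $\beta$. The two kinds alternate along $\gamma'$, because in $X'$ each $\alpha_i$ is glued to $\beta_i$. So there are at least two arcs. The shortest one, $\eta$, has length less than $h$, and its interior crosses the pants curves at most $c(\gamma')-2$ times. By symmetry we may assume that its ends lie on $\alpha$.

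Join these ends by a segment of $\alpha$ of length at most $a/2<h$. We obtain a loop $\lambda$ on $X$ of length less than $2h$. After a small homotopy near the added segment, $\lambda$ crosses $\alpha$ at most once, and so it crosses the pants curves at most $c(\gamma')-1$ times in all.

By Lemma \ref{lem_pants}(a), $\eta$ never leaves a copy of $P_a$ through the boundary component by which it entered. Hence $\lambda$ traces a non-constant path without backtracking in the dual graph, from the midpoint of the edge $\alpha$ to itself. Such a path is not null-homotopic. It follows that $\lambda$ is non-contractible and that the closed geodesic $\gamma$ homotopic to it has $c(\gamma)\geq 1$. Since $\ell(\gamma)<2h$ and $c(\gamma)\leq c(\gamma')-1$, we are done.
\end{proof}

\section{The construction}

\begin{prp}\label{prp_good} Let $a$, $\tau$ and $g$ be such that, in every gluing, every pants curve is at distance at least $2h$ from some other pants curve. Then there is a connected gluing without bad geodesics.
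\end{prp}

\begin{proof} Let $n_k(X)$ be the number of bad geodesics $\gamma$ on $X$ with $c(\gamma)=k$. Choose a gluing $X$ for which the sequence $(n_1(X),n_2(X),\ldots)$ is lexicographically smallest and which, subject to this, has the fewest components.

Suppose that $X$ has a bad geodesic. Take one with the least number $k$ of crossings, let $\alpha$ be a pants curve that it crosses, and switch $\alpha$ with a pants curve at distance at least $2h$. By Lemma \ref{lem_switch}, a bad geodesic on $X'$ with at most $k$ crossings avoids the new curves. It is therefore a bad geodesic on $X$, with the same number of crossings, that avoids $\alpha$. So $n_j(X')=0$ for $j<k$ and $n_k(X')<n_k(X)$, against the choice of $X$.

Suppose that $X$ is disconnected. Every component contains a non-separating pants curve, since a finite trivalent graph contains a cycle. Switching two such curves from different components merges these components, and by Lemma \ref{lem_switch} the result still has no bad geodesics. This again contradicts the choice of $X$.
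\end{proof}

We can now prove the main result.

\begin{thm}\label{thm_main} Let $a>0$ and $\tau\in\RR$, and let $g$ be an integer with
\[4\pi(g-1)\geq ae^{3h}.\]
Then copies of $P_a$ can be glued with twist $\tau$ into a closed connected surface of genus $g$ on which every simple closed geodesic other than the pants curves has length at least $2h>a$. In particular, the systoles of this surface are exactly its pants curves.
\end{thm}

\begin{proof} Let $\alpha$ be a pants curve of any gluing. By \eqref{eq_area}, some point is at distance more than $3h$ from $\alpha$. By Lemma \ref{lem_pants}(b), the boundary curves of a pair of pants containing this point are at distance more than $2h$ from $\alpha$. So Proposition \ref{prp_good} applies.
\end{proof}

By \eqref{eq_h}, the hypothesis holds for all large $g$ when $a=\frac23(\log g-\log\log g)-K$ and $K$ is a large enough constant. This is the bound announced in the introduction.

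Petri states his theorem for a particular class of surfaces. Let $\mathcal{G}_a$ consist of the closed connected surfaces, glued from copies of $P_a$ with twists $a/4$ or $3a/4$, on which all simple closed geodesics other than the pants curves have length at least $2\,\diam(P_a)$. These surfaces have systole $a$. Indeed, $\diam(P_a)\geq a/2$, because antipodal points of a boundary component are at distance $a/2$ by Lemma \ref{lem_pants}(a).

\begin{cor}[Petri \cite{Pet}]\label{cor_petri} For every $a_0>0$ there is a constant $K$ with the following property. For all $a\geq a_0$ the class $\mathcal{G}_a$ is non-empty, and a surface $X\in\mathcal{G}_a$ of least genus $g(X)$ satisfies
\[\sys(X)=a\geq\frac47\log g(X)-K.\]
\end{cor}

\begin{proof} Apply Theorem \ref{thm_main} with $\tau=a/4$ and the least permitted $g$. The resulting surface lies in $\mathcal{G}_a$ by Lemma \ref{lem_pants}(b). By \eqref{eq_h} there are constants $C$ and $C'$, depending only on $a_0$, such that
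\[\log g(X)\leq\log g\leq \frac32a+\log a+C\leq\frac74a+C'.\qedhere\]
\end{proof}

\section{A better twist}

The passage from $2h$ to $3h$ in the proof of Theorem \ref{thm_main} can be avoided when $\tau=1$, by counting pants curves more carefully. The count below is due to Cai \cite[Section 3.3]{Cai}, who derives it from an estimate of Kahn and Markovi\'c \cite{KM}. We include a direct proof. It uses the same effect of the twist as their estimate, namely a steady drift away from the seams.

\begin{lem}\label{lem_count} Let $\tau=1$, let $a$ be large enough and let $r>0$. In any gluing, the number of pants curves within distance $r$ of a given pants curve $\alpha$ is $O(a^2e^r)$, with an absolute implied constant.
\end{lem}

\begin{proof} Let $s$ be the length of a seam. The quadrilaterals of Section \ref{sec_pants} have three right angles and one angle $\pi/3$, so \cite[Theorem 2.3.1]{Bus2} gives
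\[2\sinh(s/2)\sinh(a/4)=1\quad\text{and}\quad\sqrt3\cosh v=2\cosh(s/2).\]
Thus $s=O(e^{-a/4})$, $v\to\log\sqrt3$ and $u\to\infty$ as $a\to\infty$. For large $a$, every hexagon therefore contains a disk of radius $v$ that touches its cuff sides at their midpoints. These disks have disjoint interiors, bounded diameter and area bounded away from zero.

For an oriented seam $\sigma$ and $x\in\RR$, let $\sigma[x]$ be the path that runs parallel to $\sigma$ at signed distance $x$ to its left. It has length $s\cosh x$ and joins the same pants curves as $\sigma$. Since $\tau=1$, an oriented seam $F\sigma$ of the next pair of pants starts one unit to the left of the end of $\sigma$. The map $F$ is a permutation of the oriented seams, and $\sigma[x]$ ends where $(F\sigma)[x-1]$ starts.

Let $\beta$ be a pants curve containing a point $p$ with $\dist(p,\alpha)\leq r$. Then $p$ is the starting point of $\sigma[x]$ for some oriented seam $\sigma$ that starts on $\beta$ and some $|x|\leq a/4$. Put $j=\lfloor x+a/4\rfloor$, so that $0\leq j\leq a/2$, and follow the paths $(F^i\sigma)[x-i]$ for $0\leq i<j$. Their total length is
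\[\sum_{0\leq i<j}s\cosh(x-i)\leq 2se^{a/4}=O(1).\]
We arrive within distance $1$ of the starting point of $(F^j\sigma)[-a/4]$, which is the midpoint of a cuff side of a hexagon adjacent to $F^j\sigma$. The disk in that hexagon thus lies within distance $r+O(1)$ of $\alpha$. By \eqref{eq_area} there are $O(ae^r)$ such hexagons, and hence $O(ae^r)$ possibilities for $F^j\sigma$. There are $O(a)$ possibilities for $j$, and the pair $(F^j\sigma,j)$ determines $\sigma$ and so $\beta$.
\end{proof}

\begin{thm} There is a constant $K$ such that, for every large enough $g$, there is a closed hyperbolic surface $X$ of genus $g$ whose systoles are exactly the curves of a pants decomposition and for which
\[\sys(X)=\log g-2\log\log g-K.\]
\end{thm}

\begin{proof} Take $\tau=1$ and $a=\log g-2\log\log g-K$. By Lemma \ref{lem_count} and \eqref{eq_h}, the number of pants curves within distance $2h$ of a given one is $O(a^2e^a)=O(e^{-K}g)$. This is less than $3g-3$ if $K$ is large enough, so Proposition \ref{prp_good} applies.
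\end{proof}

\end{document}
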